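\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\tW}{\tilde W}
\newcommand{\tS}{\tilde S}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\tm}{\tilde\mu}
\newcommand{\ba}{\mathbf a}
\newcommand{\cR}{\mathcal R}
\newcommand{\sh}{\rightsquigarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Averaging and affine Deligne--Lusztig varieties]{Averaging in the apartment and the cohomology of affine Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of X.~He on the loop groups of $PGL_n$ and $PSP_{2n}$: a simple module that appears in the cohomology of an affine Deligne--Lusztig variety, or of its analogue for another twisted conjugation, already appears for a minimal length element of an explicit shape. The proof rests on iterating one affine map of the apartment. It needs no previous result on minimal length elements, in either affine or finite Coxeter groups.
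\end{abstract}

\maketitle

\section*{Introduction}

\subsection{}\label{setting} Let $G$ be an adjoint simple group over an algebraically closed field $\Bbbk$, and put $L=\Bbbk((\epsilon))$. We have $G(L)=\bigsqcup_{w\in\tW}IwI$, where $I$ is a standard Iwahori subgroup and $\tW$ is the extended affine Weyl group. Let $\sigma$ be either the automorphism $\sigma_a$ of $G(L)$ induced by $\epsilon\mapsto a\epsilon$, with $a\in\Bbbk^\times$, or a split Frobenius $\sigma_F$. It preserves every $IwI$. For $b\in G(L)$, the group
$Z=\{g\in G(L);\ g^{-1}b\sigma(g)=b\}$ acts on each of the spaces
$$X_w=X_{w,\sigma}(b)=\{gI\in G(L)/I;\ g^{-1}b\sigma(g)\in IwI\}.$$

The main theorem of \cite{H1} (Theorem 4.7 there) concerns $PGL_n$ and $PSP_{2n}$. It says that a simple subquotient of any of the $Z$-modules $H^*_c(X_w)$ is a subquotient of some $H^*_c(X_x)$, where $x$ has minimal length in its conjugacy class, has the Newton point of $b$, and belongs to an explicit finite list. We reprove it as Theorem \ref{main}.

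\subsection{} The difficulty lies in bringing an arbitrary element of $\tW$ to minimal length by cyclic shifts. In \cite{H1} this is quoted from the case-by-case analysis of \cite{H2}, which also supplies the list.

The later approach, used in \cite{H4}, is through the theorem of He and Nie \cite{HN2}. They follow the gradient flow of $\|wp-p\|^2$, keep it away from faces of codimension two, and control the length at each wall by a derivative computation. This reduces the problem to twisted conjugacy classes in finite Coxeter groups. That case is a separate theorem, proved case by case in \cite{GP,GKP}, and by another flow and an induction on the group in \cite{HN1}. The proof of Marquis \cite{M2} for arbitrary Coxeter groups also relies on the finite case.

\subsection{} We replace all of this by the iteration of
$$p\longmapsto \tfrac19\,(2w^{-1}p+5p+2wp).$$
Up to applying $w$, this map consists of two moves along segments of the form $[p,wp]$, and such a move is visibly a cyclic shift. The map is also diagonalizable, so the alcove where a generic orbit ends can be read off. The length of the resulting conjugate of $w$ does not depend on the starting point. Since lengths never increase along the way, it is the minimum.

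The description of the final alcove also yields the explicit list. One only has to round the points of an orbit to the nearest lattice points.

\subsection{} Several ideas come from earlier work. Moving along $[p,wp]$, in the manner of Birkhoff's curve shortening, is used by Marquis \cite[\S3]{M1} to reach a point of minimal displacement. Our map is an Euler step for the flow of He and Nie. The final alcoves are affine versions of their chambers in good position \cite[\S5.2]{HN1}, and we count walls as in \cite[\S2]{HN1}. For finite groups the formula for the minimal length is in Yun \cite{Y} (elliptic classes) and Malten \cite{Ma}, who also shows, building on \cite{HN1}, that good position can be reached by cyclic shifts. The contribution here is that a single iteration handles all eigenspaces at once and proves minimality by itself, together with the short derivation of the list.

All the lemmas we need are proved below. We assume only the basic theory of affine reflection groups \cite{Bo}, the multiplication of Iwahori double cosets \cite{IM}, and standard properties of $\ell$-adic cohomology.

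\subsection{} Section 1 contains the averaging argument. Section 2 relates cyclic shifts to the spaces $X_w$. Section 3 identifies the resulting elements in types $A$ and $C$, and section 4 proves the theorem. In type $C$ the statement in \cite{H1} contains a misprint, and uses a definition that does not apply to every pair of double partitions. These two points are dealt with in the remark after Theorem \ref{main} and in \S\ref{fund} and \S\ref{compl}.

\section{Taut elements in extended affine Weyl groups}

\subsection{} Let $T$ be the standard maximal torus and $R^+$ the set of positive roots. Let $W_f\subset W_a\subset\tW$ be the finite and affine Weyl groups, with sets of simple reflections $S\subset\tS$. The group $\tW=X_*(T)\rtimes W_f$ acts by affine isometries on $V=X_*(T)\otimes\RR$, and $\bar w$ denotes the linear part of $w$. The \emph{walls} are the hyperplanes $\alpha=m$, with $\alpha\in R^+$ and $m\in\ZZ$. The base alcove $\Delta$ is given by $0<\alpha<1$ for all $\alpha\in R^+$, and $l(w)$ is the number of walls separating $\Delta$ from $w\Delta$.

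If $q\in\bar\Delta$, the reflections in the walls through $q$ generate a finite standard parabolic subgroup $W_J$. An element $y$ is the shortest one in $W_Jy$ if and only if none of these walls separates $\Delta$ from $y\Delta$. In this case $l(uy)=l(u)+l(y)$ for $u\in W_J$. For $q=0$ we have $J=S$, and the set of such $y$ is written ${}^S\tW$.

The Newton point of $w$ is $\nu_w=\lim_k w^kp/k$, for any $p\in V$. Put $f(w)=(W_f\nu_w,\,wW_a)$. This is a class function. As in \cite{H1}, $w$ is called \emph{good} if $l(w^k)=k\,l(w)$ for all $k\ge1$.

\subsection{} A \emph{cyclic shift} replaces $vv'$ by $v'v$, where $l(vv')=l(v)+l(v')$. We write $w\sh w'$ if $w'$ is obtained from $w$ by a sequence of cyclic shifts. Then $w'$ is conjugate to $w$ and $l(w')\le l(w)$. Conjugation by an element of length $0$ is a cyclic shift.

For a point $p\in g\Delta$, put $w_p=g^{-1}wg$. This is well defined up to conjugation by elements of length $0$, and $w_{wp}=w_p$.

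\begin{lem}\label{segment}
If $p$ and $p'$ lie on no wall and $p'\in[p,wp]$, then $w_p\sh w_{p'}$.
\end{lem}

Proof. Let $p\in g\Delta$ and $p'\in h\Delta$. Counting the walls crossed by the two parts of the segment gives $l(g^{-1}wg)=l(g^{-1}h)+l(h^{-1}wg)$. Exchanging the two factors gives $h^{-1}wh$. \qed

\subsection{}\label{taut} Fix $w\in\tW$. Let $e^{\pm\sqrt{-1}\,\theta_i}$, with $0<\theta_1<\dots<\theta_r\le\pi$, be the eigenvalues of $\bar w$ other than $1$. Then $V=V_0\oplus V_1\oplus\dots\oplus V_r$, where
$$V_0=\ker(\bar w-1),\qquad V_i=\ker(\bar w+\bar w^{-1}-2\cos\theta_i).$$
Since $\bar w-1$ is invertible on $V_1\oplus\dots\oplus V_r$, the points $q$ with $wq-q\in V_0$ form a coset $E$ of $V_0$. They satisfy $w^kq=q+k\nu_w$. Every point of $V$ is uniquely a sum $q+v_1+\dots+v_r$ with $q\in E$ and $v_i\in V_i$. We always put $v_0=0$.

The \emph{level} of a wall $H$ is the least $i\ge0$ such that $E+V_1+\dots+V_i\not\subset H$. The element $w$ preserves levels. Walls of level $i\ge1$ contain $E$, so their number $n_i$ is finite. Put
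$$m(w)=\sum_{\alpha\in R^+}|\alpha(\nu_w)|+\sum_{i=1}^r\frac{\theta_i}{\pi}\,n_i .$$
By construction, $m(w)$ depends only on the conjugacy class of $w$.

We call $w$ \emph{taut} if there are $q\in E$ and $v_i\in V_i$ such that, for each $i\ge0$ and each wall of level $i$, the point $q+v_i$ lies strictly on the same side of the wall as $\Delta$. In this case $w^k(q+v_i)$ lies strictly on the same side as $w^k\Delta$. This has two consequences.

(a) A wall of level $0$ misses $q+k\nu_w$, and this point lies on the same side of it as $w^k\Delta$. In particular $q\in\bar\Delta$, and the walls through $q$ are exactly those of positive level.

(b) Let $\alpha=m$ be a wall of level $i\ge1$. The side of it on which $w^k\Delta$ lies is given by the sign of the nonzero number
$$\alpha(w^k(q+v_i))-m=\alpha(\bar w^kv_i)=\kappa\cos(k\theta_i+\psi),$$
where $\kappa$ and $\psi$ do not depend on $k$.

\begin{lem}\label{length}
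If $w$ is taut, then $l(w)=m(w)$.
\end{lem}

Proof. Let $N$ be the order of $\bar w$. Then $N\,l(w)$ is the number of pairs $(H,k)$ such that $0\le k<N$ and the wall $H$ separates $w^k\Delta$ from $w^{k+1}\Delta$.

By (a), the pairs with $H$ of level $0$ correspond to the walls crossed by the segment $[q,q+N\nu_w]$. As $N\nu_w$ is a coweight, there are $N\sum_{\alpha\in R^+}|\alpha(\nu_w)|$ of these.

By (b), a wall of level $i\ge1$ contributes the number of sign changes of $\cos(k\theta_i+\psi)$ for $0\le k\le N$. Since $N\theta_i\in2\pi\ZZ$, the cosine has $N\theta_i/\pi$ zeros between $\psi$ and $\psi+N\theta_i$. Since $\theta_i\le\pi$, each step passes at most one of them. So the contribution is $N\theta_i/\pi$. \qed

\begin{thm}\label{average}
For every $w\in\tW$ there is a taut element $x$ with $w\sh x$. Taut elements have minimal length in their conjugacy classes.
\end{thm}

Proof. For $p\in V$ put $p'=\frac23p+\frac13wp$ and
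$$\phi(p)=w^{-1}\bigl(\tfrac13p'+\tfrac23wp'\bigr)=\tfrac19(2w^{-1}p+5p+2wp).$$
If $p=q+v_1+\dots+v_r$, then
$$p_k:=\phi^k(p)=q+\sum_{i=1}^r\rho_i^kv_i,\qquad \rho_i=\frac{5+4\cos\theta_i}{9},$$
and $1>\rho_1>\dots>\rho_r>0$.

Choose $p\in\Delta$ so that no $p_k$ or $p_k'$ lies on a wall, and so that, for each $i\ge0$, the point $q+v_i$ lies on no wall of level $i$. This excludes only countably many proper affine subspaces. Indeed, the maps $\phi$ and $p\mapsto p'$ are bijective, and a wall of level $i$ does not contain $E+V_i$. By Lemma \ref{segment},
$$w_{p_k}\sh w_{p_k'}\sh w_{p_{k+1}}\qquad\text{for all }k.$$

Let $k$ be large. As $p_k\to q$ and the walls are locally finite, no wall of level $0$ separates $p_k$ from $q$. For each of the finitely many walls $\alpha=m$ of level $i\ge1$, the number
$$\alpha(p_k)-m=\sum_{j\ge i}\rho_j^k\,\alpha(v_j)$$
has the sign of $\alpha(v_i)=\alpha(q+v_i)-m$. Hence $x=w_{p_k}$ is taut.

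Lemma \ref{length} now gives $l(w)\ge l(x)=m(w)$. This holds for every $w\in\tW$, with equality if $w$ is taut. Since $m$ is a class function, the second assertion follows. \qed

\section{The reduction method}

\subsection{}\label{coh} We use reduced ind-varieties and coefficients $\overline{\mathbb Q}_\ell$, with $\ell$ invertible in $\Bbbk$. There are two usual ways to define $H^*_c$ for spaces that are not of finite type. For spaces locally of finite type, one takes the direct limit over open subvarieties of finite type. For arbitrary ind-varieties, one can take the inverse limit over closed subvarieties of finite type, that is, the dual of Borel--Moore homology. Our proofs are valid for either definition.

Fix a simple $Z$-module $M$. We say that $M$ \emph{occurs in} $X$ if it is a subquotient of $H^*_c(X)$. For $Z$-spaces and $Z$-equivariant maps of finite type we have:

(a) If $X'\subset X$ is closed and $M$ occurs in one of $X$, $X'$, $X-X'$, then it occurs in a second one.

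(b) If $X\to X'$ is a universal homeomorphism or an $\mathbb A^1$-bundle, then $M$ occurs in $X$ if and only if it occurs in $X'$.

Indeed, the long exact sequence and the canonical isomorphisms for varieties pass to the limit. The inverse limit is exact because its terms are finite dimensional.

\begin{lem}\label{shift}
Let $\Sigma$ be the set of shortest elements among the $w\in\tW$ such that $M$ occurs in $X_w$. If $w\in\Sigma$ and $w\sh w'$, then $w'\in\Sigma$.
\end{lem}

\begin{rmk}
The argument is that of Deligne and Lusztig \cite[Theorem 1.6]{DL}. See also \cite{GH}.
\end{rmk}

Proof. If $l(\tau)=0$, then $gI\mapsto g\tau I$ identifies $X_w$ with $X_{\tau^{-1}w\tau}$. It therefore suffices to show that $sws\in\Sigma$ whenever $w\in\Sigma$, $s\in\tS$ and $l(sw)<l(w)$. For then moving the first letter of a reduced word to the end gives a reduced word of another element of $\Sigma$, and we can repeat.

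Write $gI\xrightarrow{v}g'I$ if $g^{-1}g'\in IvI$. The map $\gamma(gI)=b\sigma(g)I$ is a universal homeomorphism of $G(L)/I$. It preserves these relations and commutes with $Z$. For $C\in X_w$ there is a unique $C'$ with $C\xrightarrow{s}C'\xrightarrow{sw}\gamma C$, and $C'$ depends algebraically on $C$. Hence $C\mapsto(C',\gamma C)$ is a universal homeomorphism from $X_w$ to
$$Y=\{(C',D);\ C'\xrightarrow{sw}D\xrightarrow{s}\gamma C'\}.$$
So $M$ occurs in $Y$. If $l(sws)=l(w)$, the first projection is an isomorphism $Y\to X_{sws}$, and we are done.

Otherwise $l(sws)=l(w)-2$, and the projection maps $Y$ to $X_{sws}\cup X_{sw}$. Let $C'$ be in this union, and consider the projective line formed by $\gamma C'$ and the points $D\xrightarrow{s}\gamma C'$. Exactly one point $D_0$ of the line satisfies $C'\xrightarrow{sws}D_0$, and the others satisfy $C'\xrightarrow{sw}D$. The fiber of $Y$ over $C'$ is thus the line minus $\{D_0,\gamma C'\}$.

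It follows that the closed part of $Y$ lying over $X_{sws}$ is an $\mathbb A^1$-bundle, and the part over $X_{sw}$ is an $\mathbb A^1$-bundle minus a section. By \S\ref{coh}, $M$ occurs in $X_{sws}$ or $X_{sw}$. This contradicts $w\in\Sigma$. \qed

\subsection{} For $\ba\in f(\tW)$, let $X_{\ba,\sigma}$ be the set of elements of $G(L)$ that are $\sigma$-conjugate to an element of $IzI$ for some good $z\in f^{-1}(\ba)$. It is shown in \cite{H1} that any single $z$ gives the same set in the cases treated there. We do not need this.

\begin{lem}\label{newton}
Let $b\in X_{\ba,\sigma}$ and let $x$ be taut. If $X_x\ne\emptyset$, then $f(x)=\ba$.
\end{lem}

\begin{rmk}
The passage to a good element below is as in \cite[\S2]{HN2}, and the comparison of powers is as in \cite[Lemma 1.4]{H1}.
\end{rmk}

Proof. Use the notation of \S\ref{taut} for $x$. Let $W_J$ be generated by the reflections in the walls through $q$. It fixes $E$ pointwise and is normalized by $x$. Let $y$ be the shortest element of $W_Jx$. Then $y^kq=q+k\nu_x$, so $f(y)=f(x)$.

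The walls through $q$ are permuted by $y$, and none of them separates $\Delta$ from $y\Delta$. So none separates $\Delta$ from $y^k\Delta$. The other walls miss all the points $y^kq$. Hence $l(y^k)$ is the number of walls crossed by $[q,q+k\nu_x]$, and this equals $k\,l(y)$. The group $P=IW_JI$ satisfies $P\cdot IyI=IyI\cdot P\supset IxI$. Therefore $(IxI)^k\subset Py^kI$.

We may assume that $b\in IzI$, where $z$ is good and $f(z)=\ba$. Let $gI\in X_x$. Multiplying the elements $\sigma^j(g^{-1}b\sigma(g))$ for $j=0,\dots,k-1$, we find that
$$Py^kI\ \cap\ g^{-1}Iz^kI\sigma^k(g)\ne\emptyset .$$
All the $\sigma^k(g)$ lie in one double coset. The case $k=1$ thus gives $yW_a=zW_a$, since $\tW/W_a$ is abelian. In general we get $y^k=h_kz^kh_k'$, with $h_k$ and $h_k'$ of bounded length. Pass to a subsequence on which $h_k$ and $h'_k$ are constant, apply both sides to $0$, and divide by $k$. In the limit, $\nu_y\in W_f\nu_z$. \qed

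\section{Fundamental elements}

\subsection{} The \emph{track} of $w$ is the sequence $t(w)=(w0,w^20,\dots)$. The group $W_f$ acts termwise on sequences in $V$, and $t(vwv^{-1})=v\,t(w)$ for $v\in W_f$.

Call a sequence $(\lambda_1,\lambda_2,\dots)$ \emph{dominant} if, for each $\alpha\in R^+$, the first nonzero $\alpha(\lambda_k)$, if there is one, is positive. Each $W_f$-orbit contains exactly one dominant sequence, and its stabilizer is $W_J$ for some $J\subset S$. To see this, make $\lambda_1$ dominant, then make $\lambda_2$ dominant for the stabilizer of $\lambda_1$, and so on. We shall use the following observation.

$(*)$ If $y\in{}^S\tW$ and $(\lambda_1,\dots,\lambda_k)$ is dominant, then so is $(y0,y\lambda_1,\dots,y\lambda_k)$.

Indeed, for $\alpha\in R^+$ the function $\alpha\circ y$ is positive on $\Delta$. So either $\alpha(y0)>0$ or $\alpha\circ y\in R^+$.

For $y\in{}^S\tW$, let $I(y)$ be the largest subset $J$ of $S$ with $yJy^{-1}=J$.

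\begin{lem}\label{sort}
For $w\in\tW$ there is a unique $y\in{}^S\tW$ with $t(y)\in W_f\,t(w)$. Moreover, there is $u\in W_{I(y)}$ such that $w\sh uy$ and $uy$ is $W_f$-conjugate to $w$.
\end{lem}

\begin{rmk}
This is a case of He's partial conjugation \cite{H3}, in the lexicographic form of \cite[Proposition 3.3]{H2}.
\end{rmk}

Proof. Write $w=uy$ with $u\in W_f$ and $y\in{}^S\tW$. Then $w\sh yu$ and
$$t(yu)=u^{-1}t(w)=(y0,\,yw0,\,yw^20,\dots).$$
By $(*)$, if the first $k$ terms of $t(w)$ form a dominant sequence, so do the first $k+1$ terms of $t(yu)$. If $N$ is the order of $\bar w$, then $w^{k+N}0=w^k0+w^N0$. So after $N$ such steps the whole track is dominant.

We may thus assume that $t(w)$ is dominant, with stabilizer $W_J$. Then $u^{-1}t(w)$ is dominant too, so $u\in W_J$ and $t(y)=t(w)$. The group $y^{-1}W_Jy$ fixes $0$ and the track, so it equals $W_J$. For $s\in J$ we have $ys=vy$ with $v\in W_J$, and comparing lengths gives $l(v)=1$. Hence $J\subset I(y)$.

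By $(*)$, every element of ${}^S\tW$ has a dominant track. So a second solution $y'$ has $t(y')=t(y)$. Then $y^{-1}y'$ fixes $0$ and the track, whence $y'\in yW_J=W_Jy$ and $y'=y$. \qed

\subsection{}\label{fund} Now let $G=PGL_n$ or $PSP_{2n}$. For $PGL_n$, every element $w$ is called \emph{integral}, and we lift it to $\ZZ^n\rtimes S_n$ so that the coordinate sum of $w0$ lies in $[0,n)$. For $PSP_{2n}$, the integral elements are those of $W_a=\ZZ^n\rtimes W_f$, where $W_f$ is the group of signed permutations, and $\Delta=\{\frac12>p_1>\dots>p_n>0\}$. In both cases integral elements act on $\RR^n$.

We recall what we need from \cite[\S3]{H1}. A \emph{distinguished pair} $(\tl,\tm)$ consists of two lexicographically decreasing lists of entries $(e,c)\in\ZZ_{>0}\times\ZZ$, with $\sum e=n$ in total, such that $\gcd(e,c)=1$ in $\tl$ and $c=1$ in $\tm$. In type $A$ we require $\tm=\emptyset$ and $0\le\sum c<n$. In type $C$ we require all $c\ge0$. The element $w^{st}_{(\tl,\tm)}$ acts on consecutive blocks of coordinates, one for each entry $(e,c)$. It sends $(p_1,\dots,p_e)$ to
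\begin{align*}
&(p_e+a_1,\ p_1+a_2,\ \dots,\ p_{e-1}+a_e)&&\text{for an entry of }\tl,\\
&(p_e,\ p_1,\ \dots,\ p_{e-2},\ 1-p_{e-1})&&\text{for an entry of }\tm.
\end{align*}
Here $a_i=\lceil (e+1-i)c/e\rceil-\lceil(e-i)c/e\rceil$, and for $e=1$ the second map is $p_1\mapsto1-p_1$.

The fiber of $f$ containing $w^{st}_{(\tl,\emptyset)}$ is written $[\tl]_A$ or $[\tl]_C$. The pair $d'(\tl,\tm)$ is obtained by deleting each entry $(e,1)$ of $\tm$ and adding $e$ entries $(1,0)$ to $\tl$. The Newton point of $w^{st}_{(\tl,\tm)}$ has $e$ coordinates $c/e$ for each entry of $\tl$, and its other coordinates are $0$. Hence

(a) $w^{st}_{(\tl',\tm')}$ lies in $[\tl]_A$, or in $[\tl]_C$, if and only if $d'(\tl',\tm')=(\tl,\emptyset)$.

The \emph{fundamental element} $w^f_{(\tl,\tm)}$ is the element $y$ that Lemma \ref{sort} attaches to $w^{st}_{(\tl,\tm)}$. In \cite{H1} it is defined as the $S_n$-conjugate of $w^{st}_{(\tl,\tm)}$ lying in ${}^S\tW$. By uniqueness in Lemma \ref{sort}, the two definitions agree whenever that conjugate exists. It may fail to exist when $\tm$ has a repeated entry: the map $(p_1,p_2)\mapsto(1-p_1,1-p_2)$ commutes with $S_2$ and is not in ${}^S\tW$. We return to this in \S\ref{compl}.

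\begin{prop}\label{round}
Let $x$ be taut and integral. After conjugating $x$ by an element of length $0$, we have $t(x)\in W_f\,t(w^{st}_{(\tl,\tm)})$ for some distinguished pair $(\tl,\tm)$.
\end{prop}

Proof. Call the sequences $\xi_i(k)=(x^k0)_i$, $k\ge0$, the \emph{rows} of $x$. In $w^{st}_{(\tl,\tm)}$, an entry $(e,c)$ of $\tl$ contributes the list $\cR^+(e,c)$ of the $e$ rows
$$k\mapsto\lceil(j+k)c/e\rceil-\lceil jc/e\rceil,\qquad j\in\ZZ/e\ZZ.$$
An entry $(e,1)$ of $\tm$ contributes the list $\cR^-(e)$ of the $e$ sequences $\xi$ of zeros and ones such that $\xi(0)=0$ and the $k$ with $\xi(k+1)\ne\xi(k)$ form one residue class modulo $e$. It suffices to show that, on each cycle of $\bar x$, the rows of $x$ are a union of such lists, up to signs in type $C$.

Take $q\in\bar\Delta$ as in \S\ref{taut}. In type $A$, the elements of length $0$ permute the facets of $\Delta$ transitively, and $q$ does not lie on all of them. So we may assume that $q_1-q_n<1$, and lift $q$ to $(-\frac12,\frac12)^n$. The equation $x^kq=q+k\nu_x$ still holds in $\RR^n$. In type $C$ we have $0\le q_i\le\frac12$. If $i$ lies in a positive cycle, the $i$-th coordinate is not constant on $E$, so $q_i<\frac12$ by \S\ref{taut}(a). In both types,
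\begin{equation}\label{rows}
x^k0=q+k\nu_x-\bar x^kq,\qquad \xi_i(k+1)-\xi_i(1)=\pm\xi_{i'}(k),
\end{equation}
where $i'$ precedes $i$ in its cycle and the sign is the corresponding entry of $\bar x$.

\emph{Positive cycles.} Changing signs of coordinates in type $C$, we may assume that the cycle carries no signs and that $\nu_x$ is nonnegative on it. We still have $|q_i|<\frac12$. Let $c/e$, in lowest terms, be the value of $\nu_x$ on the cycle. Then $e$ divides the length of the cycle. By \eqref{rows}, $\xi_i(k)$ is the integer nearest to $q_i+kc/e$, that is,
$$\xi_i(k)=\lceil\eta+kc/e\rceil-\lceil\eta\rceil,\qquad\eta=q_i-\tfrac12 .$$
Rounding $\eta$ up to a multiple of $1/e$ does not change this sequence, and such a multiple is congruent modulo $\ZZ$ to some $jc/e$. So $\xi_i$ is the $j$-th member of $\cR^+(e,c)$. By \eqref{rows}, $\xi_{i'}$ is the $(j+1)$-th. The rows on the cycle therefore form copies of $\cR^+(e,c)$.

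\emph{Negative cycles.} Let $e$ be the length of the cycle. Here $\nu_x$ vanishes, so \eqref{rows} shows that $2q_i$ and $q_i\pm q_{i'}$ are integers. Thus $q_i$ is constantly $0$ or constantly $\frac12$ on the cycle. In the first case the rows vanish, and we get $e$ copies of $\cR^+(1,0)$.

In the second case $\xi_i(k)\in\{0,1\}$. For $p\in\Delta$ we have $|(x^kp)_i-\xi_i(k)|<\frac12$. So $\xi_i(k)$ records the side of the wall $p_i=\frac12$ on which $x^k\Delta$ lies. On the span of the cycle, the eigenvalues of $\bar x$ are the $e$-th roots of $-1$, and the eigenvectors have no zero coordinate. The level of this wall is therefore the one with angle $\pi/e$. By \S\ref{taut}(b), $\xi_i$ belongs to $\cR^-(e)$. By \eqref{rows}, passing from $i$ to $i'$ moves the residue class by one. So the rows on the cycle form $\cR^-(e)$. \qed

\section{The main theorem}

\begin{thm}\label{main}
Let $G$ and $\sigma$ be as in \S\ref{setting}, let $\ba\in f(\tW)$, and let $b\in X_{\ba,\sigma}$. Suppose that the simple $Z$-module $M$ is a subquotient of $H^*_c(X_{w,\sigma}(b))$ for some $w\in\tW$. Then it is a subquotient of $H^*_c(X_{x,\sigma}(b))$ for some $x\in f^{-1}(\ba)$ of minimal length in its conjugacy class. Furthermore:

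(1) If $G=PGL_n$ and $f^{-1}(\ba)=[\tl]_A$, then such an $x$ can be found in $W_{I(y)}\,y$, where $y=w^f_{(\tl,\emptyset)}$.

(2) If $G=PSP_{2n}$ and $f^{-1}(\ba)=[\tl]_C$, then such an $x$ can be found in $W_{I(y)}\,y$, where $y=w^f_{(\tl',\tm')}$ for a distinguished pair with $d'(\tl',\tm')=(\tl,\emptyset)$.
\end{thm}

\begin{rmk}
In \cite{H1} it is assumed that $\sigma=\sigma_F$, or that $a$ is not a root of unity, or that $\sigma=\mathrm{id}$ and $b$ is regular semisimple and integral. These conditions serve there to make the $X_w$ finite dimensional, which our proof does not use.

Part (2) is printed in \cite{H1} with another map $d$ in place of $d'$. The definition of $[\tl]_C$ and the proof given there show that $d'$ is meant. In fact $d$ fixes distinguished pairs, so the printed condition would force $x\in W_f$ when $b=1$. This fails for $PSP_8$ and $\sigma_F$, with the usual direct limit. The cuspidal unipotent representation of the parahoric subgroup of type $C_2\times C_2$ induces supercuspidal representations that occur in some $X_w$. They have no nonzero vector fixed by the first congruence subgroup \cite{MP}, so they occur in no $X_x$ with $x\in W_f$.
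\end{rmk}

Proof. Let $\Sigma$ be as in Lemma \ref{shift}. By that lemma and Theorem \ref{average}, $\Sigma$ contains a taut element $x_0$, and $x_0$ has minimal length in its conjugacy class. Since $X_{x_0}\ne\emptyset$, Lemma \ref{newton} gives $f(x_0)=\ba$. This proves the first assertion.

In cases (1) and (2), $x_0$ is integral. By Proposition \ref{round} and Lemma \ref{sort}, we have $x_0\sh x=uy$, where $y=w^f_{(\tl',\tm')}$ for some distinguished pair and $u\in W_{I(y)}$. Then $x\in\Sigma$, and $x$ is again of minimal length in the class of $x_0$. The $W_f$-orbit of the track of an element determines its image under $f$, so $f(w^{st}_{(\tl',\tm')})=\ba$. By \S\ref{fund}(a), $d'(\tl',\tm')=(\tl,\emptyset)$. In type $A$ this says that $\tl'=\tl$. \qed

\subsection{}\label{compl} The proof of the theorem is complete. We end with a refinement that has no counterpart in \cite{H1}. It shows that (2) stays true if one admits only the pairs for which the original definition of $w^f$ makes sense.

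\begin{prop}
For the pair $(\tl',\tm')$ found in the above proof, the entries of $\tm'$ are distinct, and $w^f_{(\tl',\tm')}$ is $S_n$-conjugate to $w^{st}_{(\tl',\tm')}$.
\end{prop}

Proof. Let $W_J$ be the stabilizer of the dominant sequence $t(x)=t(y)$, so that $u\in W_J$. Suppose that $(e,1)$ appears $m\ge2$ times in $\tm'$. Then $\bar x$ has $m$ negative cycles with rows $\cR^-(e)$, and $x^e$ acts on their coordinates by $p_i\mapsto1-p_i$. These coordinates form $e$ groups of $m$ with equal rows. Each group gives a factor $S_m$ of $W_J$, and $y$ permutes these factors cyclically. A cyclic shift moves the component of $u$ in one factor to the next. So, staying in $\Sigma$, we may assume that only the first of these components is nontrivial.

Take a simple reflection $s_1$ in the first factor and put $s_{j+1}=xs_jx^{-1}$. Then $K=\{s_1,\dots,s_e\}$ consists of commuting simple reflections, and $s_{e+1}=s_1$. The corresponding simple roots satisfy $\bar x\alpha_j=\alpha_{j+1}$ for $j<e$ and $\bar x\alpha_e=-\alpha_1$. Hence $z=s_1x$ is the shortest element of $W_Kz=zW_K$. We show that $M$ occurs in $X_z$, contrary to $x\in\Sigma$.

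Put $P=IW_KI$ and $Y=\{gP;\ g^{-1}b\sigma(g)\in PzP\}$. Each fiber of $G(L)/I$ over $Y$ is a product of $e$ projective lines. For $C$ in such a fiber, let $\gamma'C$ be the unique point of the same fiber with $\gamma'C\xrightarrow{z}\gamma C$. The map $\gamma'$ carries the $j$-th line to the $(j+1)$-th. A point $C$ lies in $Q=X_z\cup X_x$ if and only if $C$ and $\gamma'C$ agree outside the first coordinate. So the first coordinate identifies $Q$ with a $\mathbb P^1$-bundle $\mathrm{pr}\colon Q\to Y$, and $X_z$ with the fixed locus of $(\gamma')^e$ on this bundle.

Pull back the line bundle of the diagonal of $Q\times_YQ$ along the graph of $(\gamma')^e$. The result has positive degree on the fibers and is trivial on $X_x$. Let $h$ be its first Chern class. The projective bundle formula gives $H^*_c(Q)=H^*_c(Y)\oplus h\,H^*_c(Y)$. If $\mathrm{pr}^*\omega$ restricts to zero on $X_z$, then it comes from $H^*_c(X_x)$, so $h\cdot\mathrm{pr}^*\omega=0$ and $\omega=0$. Thus $H^*_c(Y)$ embeds in $H^*_c(X_z)$. As in \S\ref{coh}, these statements are obtained over subvarieties of finite type and pass to the limit. Now $M$ occurs in $X_x$, hence in $X_z$ or $Q$, hence in $X_z$ or $Y$, hence in $X_z$. This proves the first assertion.

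For the second, conjugate $w^{st}_{(\tl',\tm')}$ by the permutation that sorts its rows decreasingly and keeps the order of equal rows. The result $w$ has dominant track, so $w\in W_Jy$ by the proof of Lemma \ref{sort}. Zero rows belong to coordinates fixed by $w$, and equal nonzero rows come from different entries of $\tl'$. So $\bar w$ preserves the positive roots of $W_J$, as does $\bar y$. Hence $w=y$. \qed

\end{document}
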